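# A short proof that equilibrium measures are integer measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thom proved that the equilibrium measure of a conjugation-invariant compact set of capacity at least one is a limit of zero distributions of monic integer polynomials with uniformly bounded zeros. We give a one-page proof that does not use the Fekete–Szegő theorem or any other arithmetic existence theorem. The polynomials are obtained by rounding coefficients once, in a Newton interpolation basis, and subtracting a constant.

## 1. Introduction

For a polynomial $p$ with zeros $\alpha_1,\dots,\alpha_n$, put $\Delta(p)=\frac1n\sum_j\delta_{\alpha_j}$. An *integer measure* is a weak limit of measures $\Delta(p_j)$, where the $p_j\in\mathbb Z[z]$ are monic and have all their zeros in one fixed disc. A set or measure is *symmetric* if it is invariant under complex conjugation. We write $\operatorname{cap}(E)$ and $\mu_E$ for the logarithmic capacity and the equilibrium measure of a compact set $E\subset\mathbb C$.

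Our subject is the main theorem of [Th].

**Theorem 1** (Thom [Th, Theorem 3.8]). *If $E\subset\mathbb C$ is compact and symmetric and $\operatorname{cap}(E)\ge1$, then $\mu_E$ is an integer measure.*

### Previous proofs

The simplest earlier route I know is Thom's. It reduces to lemniscates, invokes the Fekete–Szegő construction of integer lemniscates [FS], and takes three successive weak limits. The arithmetic work is in [FS]. There one approximates a polynomial by a rational one, raises it to a highly divisible power to make its top coefficients integral, corrects the remaining coefficients, and applies Rouché's theorem.

For capacity exactly one, the Fekete–Szegő theorem can instead be combined with Rumely's equidistribution theorem [Ru]. The recent accounts [BE, Lo] contain short proofs of the equidistribution step, but quote [FS] for the existence of the polynomials.

The other routes prove more, with heavier tools:

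- Serre [Se, Theorem 1.6.3] treats $E\subset\mathbb R$ through Robinson's theorem and obtains real zeros.
- Smith [Sm], on the line, and Orloski and Sardari [OS], in the plane, characterize the limit distributions of conjugate algebraic integers using the geometry of numbers. The result of [OS] contains Theorem 1, with irreducible polynomials whose zeros lie near $E$.
- Fallièro [Fa] also gives a version with zeros near $E$, using Riemann surfaces and Jacobi matrices.

### What is new

The contribution is the proof. Rounding coefficients in a triangular basis is an old device, going back to Kakeya. Borwein, Pinner and Pritsker [BPP, Theorem 1.1] applied it to Chebyshev polynomials and obtained monic integer polynomials of norm $(\operatorname{cap}(E)+o(1))^n$ on $E$. Such a bound does not keep the zeros bounded, as $z^n-nz^{n-1}$ on the unit disc shows.

We round instead in a *Newton basis* $B_k=(z-z_1)\cdots(z-z_k)$. Each basis element divides the next, so far from $E$ the rounding errors are dominated by a geometric series. This bounds the zeros at once. The lemniscate approximation, the rational approximation, the divisibility argument and Rouché's theorem all become unnecessary. All capacities $\ge1$ are treated together, and no regularity of $E$ is needed.

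Section 3 contains the whole proof of Theorem 1. Two complements follow, and neither is needed for it. Section 4 shows that one additional rounding gives irreducible polynomials with zeros near $E$, and hence the Fekete–Szegő theorem itself. Section 5 gives a short proof, along known lines, of Thom's companion description of integer measures on sets of capacity at most one.

## 2. Background

For a finite positive measure $\nu$ with compact support, and for $0<t<1$, put

$$U^\nu(z)=\int\log|z-w|\,d\nu(w),\qquad J(\nu)=\int U^\nu\,d\nu,$$

$$J_t(\nu)=\iint\log\max(|z-w|,t)\,d\nu(z)\,d\nu(w).$$

The functional $J_t$ is continuous under weak convergence of measures on a fixed compact set, and $J_t\downarrow J$ as $t\downarrow0$. By definition, $\log\operatorname{cap}(E)$ is the supremum of $J$ over the probability measures on $E$.

We use two textbook facts about compact sets of positive capacity [Ra, Theorems 3.3.2, 3.7.6 and 3.3.4].

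**(A)** Exactly one probability measure $\mu_E$ attains this supremum. It is carried by the boundary of the unbounded component of $\mathbb C\setminus E$.

**(B)** (Frostman.) $U^{\mu_E}\ge\log\operatorname{cap}(E)$ everywhere on $\mathbb C$.

We write $\|\cdot\|_E$ for the supremum norm on $E$, and $\bar p$ for the polynomial obtained from $p$ by conjugating its coefficients.

## 3. Proof of Theorem 1

Put $c=\operatorname{cap}(E)\ge1$ and $\mu=\mu_E$. By (A), $\mu$ is symmetric, and filling in the bounded components of $\mathbb C\setminus E$ changes neither $c$ nor $\mu$. So we may assume that $\mathbb C\setminus E$ is connected.

### Step 1: nodes

*For every $r>c$ there are $d\ge1$ and $z_1,\dots,z_d\in E$ such that $q=\prod_{j\le d}(z-z_j)$ satisfies $\|q\|_E\le r^d$.*

Otherwise we could choose $z_1,z_2,\ldots\in E$ successively with $\prod_{j\le k}|z_{k+1}-z_j|>r^k$ for all $k\ge1$. The measures $\sigma_n=\frac1n\sum_{j\le n}\delta_{z_j}$ would then satisfy

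$$J_t(\sigma_n)\ge\Bigl(1-\frac1n\Bigr)\log r+\frac{\log t}{n}.$$

A weak limit point $\sigma$ would have $J_t(\sigma)\ge\log r$ for all $t$. Then $J(\sigma)>\log c$, a contradiction.

### Step 2: rounding

Fix $R>r>c$. Extend the nodes of Step 1 periodically, $z_{j+d}=z_j$, and put $B_k=\prod_{j\le k}(z-z_j)$, with $B_0=1$. Since $B_{k+d}=qB_k$, there is a constant $C$ with

$$\|B_k\|_E\le Cr^k\qquad(k\ge0).\tag{1}$$

Let $n\ge1$. Each $B_k$ is monic of degree $k$. So we can choose $a_{n-1},\dots,a_0\in\mathbb C$ in that order, with $|a_k|\le1$, such that

$$P=B_n+\sum_{k<n}a_kB_k\in\mathbb Z[i][z].$$

Indeed, $a_k$ rounds the coefficient of $z^k$ to a nearest Gaussian integer and does not affect the higher coefficients. Put

$$p=P-\lfloor R^n\rfloor .$$

*On $E$,* inequality (1) and $r>1$ give $|P|\le C(n+1)r^n=o(R^n)$. Hence $|p|^{1/n}\to R$ uniformly on $E$ as $n\to\infty$.

*At distance at least $3R$ from $E$,* every factor $z-z_j$ has modulus at least $3R>3$. There $|B_k|\le3^{k-n}|B_n|$ for $k<n$, so

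$$|P|\ge\Bigl(1-\frac13-\frac19-\cdots\Bigr)|B_n|\ge\frac12(3R)^n>R^n .$$

Hence all zeros of $p$ lie within distance $3R$ of $E$.

Now take $R=c+1/j$, and take $n=n_j$ sufficiently large. We obtain monic polynomials $p_j\in\mathbb Z[i][z]$ with uniformly bounded zeros and

$$|p_j|^{1/\deg p_j}\longrightarrow c\quad\text{uniformly on }E.\tag{2}$$

### Step 3: equidistribution

*If monic polynomials $p_j$ have uniformly bounded zeros and satisfy (2), then $\nu_j=\Delta(p_j)$ converges weakly to $\mu$.*

By compactness it suffices to show that every weak limit point $\nu$ equals $\mu$. Condition (2) says that $U^{\nu_j}\to\log c$ uniformly on $E$.

The function $g=U^\mu-\log c$ is nonnegative by (B). On the connected set $\mathbb C\setminus E$ it is harmonic and unbounded, hence strictly positive. Moreover,

$$\int g\,d\nu_j=\int U^{\nu_j}\,d\mu-\log c\longrightarrow0 .$$

So $\nu_j(K)\to0$ for every compact $K\subset\mathbb C\setminus E$, and $\nu$ is a probability measure on $E$.

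For $z\in E$, upper semicontinuity of $w\mapsto\log|z-w|$ gives

$$U^\nu(z)\ge\lim_j U^{\nu_j}(z)=\log c.$$

Integrating against $\nu$ gives $J(\nu)\ge\log c$, so $\nu=\mu$ by (A).

Finally, for the polynomials of Step 2, the products $p_j\bar p_j$ lie in $\mathbb Z[z]$, are monic, and have uniformly bounded zeros. Since $\mu$ is symmetric,

$$\Delta(p_j\bar p_j)=\tfrac12\bigl(\Delta(p_j)+\Delta(\bar p_j)\bigr)\longrightarrow\mu .\qquad\blacksquare$$

*Credits.* Step 1 is a classical fact of Fekete [Fe] and Szegő [Sz], proved here with greedy points in the manner of Leja [Le]. Subtracting a constant to place the zeros on a level curve is also done in [FS, Th]. Step 3 is an easy instance of the standard potential-theoretic method for zero distributions; compare [BSS, Ru].

## 4. Irreducible polynomials with zeros near $E$

The following strengthening is contained in [OS]. We include it to show that the method also reaches the stronger known form of Theorem 1.

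**Theorem 2.** *Under the hypotheses of Theorem 1, there are monic irreducible $f_j\in\mathbb Z[z]$ with $\Delta(f_j)\to\mu_E$ and with all zeros of $f_j$ within distance $1/j$ of $E$.*

Since $\mu_E$ has no atoms, $\deg f_j\to\infty$. Thus every neighbourhood of $E$ contains infinitely many complete sets of conjugate algebraic integers. This is the Fekete–Szegő theorem.

As in [FS], we treat the top coefficients first, but we do so by rounding and use no divisibility. Eisenstein's criterion is used as in [OS].

*Proof.* Fill in $E$ as before, and keep the notation of Section 3. Fix $\varepsilon>0$ and put

$$F=\{z:\operatorname{dist}(z,E)\ge\varepsilon\},\qquad 2\gamma=\min_F g>0,\qquad s=ce^\gamma .$$

Let $c<r<R<s$, and take $q$ and $B_k$ from Steps 1 and 2.

**Growth on $F$.** The function $h=g+\log r-\frac1d\log|q|$ is harmonic on $\widehat{\mathbb C}\setminus E$, with $h(\infty)=\log(r/c)$. Its lower limits on $\partial E$ are nonnegative, so $h\ge0$. Harnack's inequality gives $h\le A\log(r/c)$ on $F$, where $A$ depends only on $E$ and $\varepsilon$.

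Take $r$ so close to $c$ that $A\log(r/c)\le\gamma$. Then $|q|\ge s^d$ on $F$. Any $d$ consecutive factors $z-z_j$ have product $q$, and each factor has modulus at least $\varepsilon$ on $F$. Therefore $|B_n|\ge\min(1,\varepsilon/s)^d\,s^{n-k}|B_k|$ on $F$ for $k<n$. Since $s>1$, there is an integer $N\ge2$ such that

$$\sum_{k<n}|B_k|\le\frac N2\,|B_n|\quad\text{on $F$, for all }n.\tag{3}$$

**Rounding.** Every complex number lies within distance $1$ of the ideal $\mathfrak p=(1+i)\mathbb Z[i]$. Let $n$ be a multiple of $d$, and put

$$Q=B_n+\frac1N\sum_{k<n}b_kB_k,\qquad P=Q^N+\sum_{k<(N-1)n}a_kB_k .$$

Adding $bB_k/N$ to a monic polynomial of degree $n>k$ changes its $N$-th power by $bz^{(N-1)n+k}$ plus lower terms. We can therefore choose first the $b_k$ and then the $a_k$, in decreasing order of $k$ and of modulus at most $1$, so that all non-leading coefficients of $P$ lie in $\mathfrak p$.

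Choose $m\in\mathfrak p$ with $m=R^{Nn}+O(1)$ such that $p=P-m$ satisfies $p(0)\equiv1+i\pmod 2$. By Eisenstein's criterion, $p$ is irreducible over $\mathbb Q(i)$. Since $p(0)$ is not real, $p\ne\bar p$. Hence $p\bar p$ is irreducible over $\mathbb Q$.

**Zeros.** Let $n\to\infty$ with $N$ fixed. On $E$, inequality (1) gives $|P|=O(n^Nr^{Nn})=o(R^{Nn})$. So $|p|^{1/(Nn)}\to R$ uniformly on $E$.

On $F$ we have $|B_n|\ge s^n$. Using $B_{(N-1)n}=B_n^{N-1}$ and applying (3) twice, we get, for large $n$,

$$|P|\ge2^{-N}|B_n|^N-\frac N2|B_n|^{N-1}\ge2^{-N-1}s^{Nn}>|m|\quad\text{on }F.$$

Thus, for large $n$, the polynomial $p$ has no zeros in $E\cup F$. By symmetry, neither has $\bar p$. Their zeros therefore lie within distance $\varepsilon$ of $\partial E$, which is contained in the original, unfilled set.

Take $\varepsilon=1/j$, $R<c+1/j$ and $n$ sufficiently large. The resulting polynomials $p_j$ satisfy (2). By Step 3, the polynomials $f_j=p_j\bar p_j$ have the required properties. $\blacksquare$

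## 5. Capacity at most one

A normal operator in a tracial von Neumann algebra is called *integer* if its spectral measure is an integer measure. The next theorem describes the integer operators whose spectrum has capacity at most one [Th, Proposition 3.6 and Corollaries 3.12, 3.13]. The proof condenses the discriminant and resultant argument of [Th] and [Se, §§1.2–1.4], and I claim no new idea in it.

**Theorem 3.** *Let $\mu$ be an integer measure carried by a compact set $E$ with $\operatorname{cap}(E)\le1$. Then*

$$\mu=\lambda_0\mu_E+\sum_{k\ge1}\lambda_k\Delta(f_k),$$

*where the $f_k\in\mathbb Z[z]$ are monic and irreducible, and $\lambda_0,\lambda_1,\ldots\ge0$ have sum $1$. If $\operatorname{cap}(E)<1$, the first term is absent.*

*Proof.* Let $\Delta(p_n)\to\mu$, where the $p_n\in\mathbb Z[z]$ are monic and have all their zeros in a closed disc $D$. List the monic irreducible integer polynomials with all zeros in $D$ as $f_1,f_2,\dots$. There are finitely many of each degree, since their coefficients are then bounded.

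Factoring $p_n$ gives a convex combination $\Delta(p_n)=\sum_k\lambda_{n,k}\Delta(f_k)$. Pass to a subsequence along which $\lambda_{n,k}\to\lambda_k$ for every $k$.

The discriminants of the $f_k$ and their pairwise resultants are nonzero integers. So, in the double sum on the left below, the pairs of distinct zeros make a nonnegative total contribution. Keeping only the diagonal terms gives

$$J_t\Bigl(\sum_{\deg f_k>d}\lambda_{n,k}\Delta(f_k)\Bigr)\ge\sum_{\deg f_k>d}\lambda_{n,k}^2\,\frac{\log t}{\deg f_k}\ge\frac{\log t}{d}.$$

As $n\to\infty$, the measure in parentheses tends to $\mu-\sum_{\deg f_k\le d}\lambda_k\Delta(f_k)$. Now let $d\to\infty$ and then $t\downarrow0$. We find that

$$\rho=\mu-\sum_{k\ge1}\lambda_k\Delta(f_k)$$

satisfies $0\le\rho\le\mu$ and $J(\rho)\ge0$.

Let $\lambda_0$ be the mass of $\rho$. If $\lambda_0>0$, then $\rho/\lambda_0$ is a probability measure on $E$ with $J(\rho/\lambda_0)\ge0$. This forces $\operatorname{cap}(E)=1$, and then $\rho=\lambda_0\mu_E$ by (A). $\blacksquare$
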